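\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\nb}{n_{\mathrm{blk}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Dynamic Difference-Encoded Dictionaries\\ at the Information-Theoretic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A difference-encoded dictionary stores a set $S\subseteq[U]$ of $n$ keys in space governed by the gap entropy $\gap(S)$, roughly the total bit length of the differences between consecutive keys. Blelloch, Hu, Kuszmaul, Liang and Zhou recently gave a dynamic one with $O(\log\eps^{-1}/\log\log\eps^{-1})$ time per operation and $(1+O(\eps))\gap(S)+O(n\log(\gap(S)/n))+O(U^\delta)$ bits of space. For every $\eps$, this guarantee leaves a redundancy of order $n\log(\gap(S)/n)$, which can be a constant fraction of the space.

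We remove this redundancy without increasing the time. Let $\OPT(S)$ be the logarithm of the number of $n$-subsets of $[U]$ with gap entropy at most $\gap(S)$. Our dictionary uses
\[
\OPT(S)+O(\eps\cdot\gap(S))+O(U^\delta)
\]
bits, for sets of every size and for all $\eps$ down to slightly below $1/\log U$. At the end of this range it wastes $o(1)$ bits per key, apart from the $U^\delta$ term. The time is optimal throughout the range, and the same time bound is impossible once $\eps\le(\log U)^{-1-\Omega(1)}$. The main idea is that the index which routes a key to its place also reveals information about nearby gaps, enough to pay for the index.
\end{abstract}

\section{Introduction}

A \emph{dynamic dictionary} represents a set $S\subseteq[U]=\{0,\dots,U-1\}$ under insertions, deletions and membership queries. When only the size $n$ of $S$ is taken into account, the benchmark for space is $\log\binom Un$ bits. The time needed to approach this benchmark is well understood, even when less than one bit per key may be wasted \cite{BFKKL,LLYZ23,LLYZ24}.

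Clustered sets can be stored in less space by recording the differences between consecutive keys. For $S=\{x_1<\dots<x_n\}$, the size of these differences is measured by the \defn{gap entropy}
\[
\gap(S)=\sum_{i=2}^n\bigl(\lceil\log(x_i-x_{i-1}+1)\rceil+1\bigr).
\]
Blelloch, Hu, Kuszmaul, Liang and Zhou \cite[Theorem 1.1]{BHKLZ} showed that such compression is compatible with very fast operations. For $\Omega(\log\log U/\log U)\le\eps<1/4$ and any constant $\delta>0$, their dictionary takes $O(\log\eps^{-1}/\log\log\eps^{-1})$ expected amortized time and
\begin{equation}\label{eq:old}
\gap(S)+O(\eps\cdot\gap(S))+O\Bigl(n\log\frac{\gap(S)}n\Bigr)+O(U^\delta)
\end{equation}
bits. They also proved that the dependence of the time on $\eps$ is optimal.

The counterpart of $\log\binom Un$ in this setting is
\[
\OPT(S)=\log\bigl|\{S'\subseteq[U]:|S'|=|S|,\ \gap(S')\le\gap(S)\}\bigr|.
\]
A space bound that depends on $U$, $n$ and (monotonically) $\gap(S)$ cannot go below $\OPT(S)-1$. The third term of \eqref{eq:old} has the right order of magnitude in general, but its hidden constant keeps \eqref{eq:old} away from $\OPT(S)$ however small $\eps$ is. If $\gap(S)=\Theta(n)$, then \eqref{eq:old} loses a constant factor. If $\gap(S)=\Theta(n\log U)$, it allows $\Theta(\log\log U)$ wasted bits per key. Can a dictionary reach $\OPT(S)$ itself at the same speed?

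\paragraph{This paper: the same tradeoff, measured from the optimum.} We show that it can.

\begin{theorem}\label{thm:main}
Let $\delta>0$ be a constant, and let $\frac1{\log U\,(\log\log U)^{1/4}}\le\eps<\frac14$. In the word RAM with word size $\Theta(\log U)$, a set $S\subseteq[U]$ can be maintained in
\begin{equation}\label{eq:new}
\OPT(S)+O(\eps\cdot\gap(S))+O(U^\delta)
\end{equation}
bits, with insertions, deletions and membership queries in $O(\log\eps^{-1}/\log\log\eps^{-1})$ expected amortized time. The space bound always holds, and refers to the current set.
\end{theorem}

Section~\ref{sec:opt} contains the simple estimates, for $n\ge2$,
\begin{equation}\label{eq:optbounds}
\gap(S)-2n\ \le\ \OPT(S)\ \le\ \gap(S)+n\log\frac{\gap(S)}n+O(\log U).
\end{equation}
They give three ways to read the theorem.
\begin{itemize}
\item It implies \eqref{eq:old}, over a larger range of $\eps$ and with constant $1$ in the third term.
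\item Whenever $\gap(S)\ge(2+\Omega(1))n$, the space is $(1+O(\eps))\OPT(S)+O(U^\delta)$. Every set has $\gap(S)\ge2n-2$, so this excludes only sets in which almost all differences equal $1$.
\item With the smallest $\eps$, the space is $\OPT(S)+o(n)+O(U^\delta)$ and the time is $O(\log\log U/\log\log\log U)$.
\end{itemize}

Known lower bounds show that the time cannot be improved, and that the range of $\eps$ cannot be extended by more than a factor $(\log U)^{o(1)}$.

\begin{theorem}[consequence of \cite{BHKLZ,LLYZ23}]\label{thm:lb}
Fix $\delta<1/3$, and consider a dictionary that uses space \eqref{eq:new} in the cell-probe model with word size $\Theta(\log U)$.
\begin{enumerate}
\item[(a)] For $\eps$ as in Theorem~\ref{thm:main}, queries need $\Omega(\log\eps^{-1}/\log\log\eps^{-1})$ expected time, even if the set is static.
\item[(b)] For $\eps=(\log U)^{-1-c}$ with constant $c>0$, a dynamic dictionary needs $\Omega(\log\eps^{-1})$ expected time per operation.
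\end{enumerate}
\end{theorem}

We do not determine the tradeoff below the range of Theorem~\ref{thm:main}, and, as in \cite{BHKLZ}, our time bounds are not worst-case. The construction does extend to ordered queries.

\begin{corollary}\label{cor:pred}
Within space \eqref{eq:new}, one can support updates and predecessor/successor queries in $O(\log\log U)$ expected amortized time, and membership queries in the time of Theorem~\ref{thm:main}.
\end{corollary}

\paragraph{Paper outline.} Following \cite{BHKLZ}, we cut $S$ into \emph{chunks} of polylogarithmically many keys and cut each chunk into short \emph{blocks}. Section~\ref{sec:prelim} relates $\OPT(S)$ to a small family of distributions on gaps. Section~\ref{sec:trie} stores the boundaries between blocks. Section~\ref{sec:block} stores a block within $O(\log\log U)$ bits of its cost under the best of these distributions, and updates it without reading all of it.

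The main difficulty is the \emph{distributor}, which finds the chunk of a key. The bound for the distributor of \cite{BHKLZ} includes the whole term that we wish to remove. Ours, in Section~\ref{sec:dist}, can be equally large. However, each of its bits is charged to a gap, and we prove that the gaps can be encoded in that many fewer bits. Section~\ref{sec:main} combines the parts, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Related Works}

Blandford and Blelloch \cite{BB} gave dynamic ordered sets in $O(\gap(S))$ bits, plus tables, with logarithmic time. Gupta, Hon, Shah and Vitter \cite{GHSV} obtained leading constant $1$ for static sets, with lower-order terms that include $O(n\log\log(U/n))$. Prezza \cite{Prezza} studied a different measure, the empirical entropy of the gap sequence. To our knowledge, \eqref{eq:old} is the best previous dynamic bound in terms of $\gap(S)$. Recent work on dynamic entropy-encoded arrays \cite{Arrays} and on small dynamic rank/select dictionaries \cite{Dom} achieves low redundancy for other benchmarks, which do not benefit from clustering.

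We take the overall architecture from \cite{BHKLZ}: chunks, groups and blocks; buffering insertions and radix sorting them; omitting the largest gap when a sum is known; and cutting a trie into layers. Locating a key by retrieving a prefix length goes back to monotone minimal perfect hashing \cite{BBPV}, and \cite{BHKLZ} already shares such lengths among nearby keys at several scales. We also use binary search over trie levels \cite{Willard}, blind trie search \cite{AFK,FG}, encoding by class and rank \cite{RRR}, joint entropy coding of class labels \cite{Succincter}, maximum-likelihood universal codes \cite{Shtarkov}, and keyless hash tables of the kind found in filters \cite{PPR}. The new ingredients are the distributor with its charging argument (Lemma~\ref{lem:kraft}) and the choice of cut points inside a block (Section~\ref{sec:block}).

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $U$ is sufficiently large, and the sequence of operations does not depend on our random choices. Space is the length of the memory prefix in use. Put
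\[
w=\lceil\log U\rceil+2,\qquad u=\lceil\log w\rceil,\qquad t=\Bigl\lceil\frac{\log\eps^{-1}}{\log\log\eps^{-1}}\Bigr\rceil,\qquad
\kappa=\begin{cases}1&\text{if }\eps\ge u/w,\\ \lceil u^{5/16}\rceil&\text{otherwise.}\end{cases}
\]
In the second case $t=\Theta(u/\log u)$. Since $\eps\ge1/(wu^{1/4})$, in both cases
\begin{equation}\label{eq:params}
t=O(u),\qquad \kappa^3=O(t),\qquad \kappa^3\log u=O(u),\qquad \kappa^4\sqrt{\log\eps^{-1}}=O(t^2),\qquad u=O(\eps\kappa^4w).
\end{equation}
A number of bits is \defn{negligible} if it is $O(\gap(S)/w^2+U^\delta)$. This includes $O(n/w^2)$ and $w^{O(1)}$.

Fix a constant $\gamma>0$ that is small in terms of $\delta$. We use lookup tables whose arguments have $O(\gamma w)$ bits, with an absolute implied constant. They depend only on $U,\eps,\delta$ and occupy $O(U^\delta)$ bits. Other implied constants may depend on $\gamma$.

A \defn{gap} is an integer $1\le d<2^{w-1}$. Its \defn{length} is $\lambda(d)=\lfloor\log d\rfloor$ and its \defn{weight} is $g(d)=\lambda(d)+2\le w$. Thus $\gap(S)$ is the total weight of the gaps of $S$. In working memory, we hold a sequence of gaps as a concatenation of Elias gamma codes. A sequence of weight $W$ can then be scanned in $O(1+W/w)$ time, using table lookups for short codewords and shifts for long ones. A scan can compute sums, find a given offset, or list the gaps above a given length at $O(1)$ extra time each.

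\subsection{The Optimum and a Family of Gap Distributions}\label{sec:opt}

For nonempty $S$ with gaps $d_1,\dots,d_m$, where $m=n-1$, let $L=\sum_i\lambda(d_i)=\gap(S)-2m$ and $V=U-n$. Note that $L\le\sum_i(d_i-1)\le V$.

A set counted by $\OPT(S)$ is determined by its first key, its gap lengths and at most $L$ further bits. Hence $\OPT(S)\le\log U+\log\binom{L+m}m+L$. Conversely, replacing each $d_i$ by any number in $[1,2^{\lambda(d_i)}]$ gives $2^L$ such sets. This proves \eqref{eq:optbounds}, and also $\OPT(S)=O(\gap(S)+w)$.

We need a much sharper estimate. For $\theta=(\alpha,\beta)\in[0,\infty)^2$, define a distribution on gaps and its cost by
\[
\mu_\theta(d)=2^{-\alpha\lambda(d)-\beta(d-1)}/Z_\theta,\qquad F(\theta)=m\log Z_\theta+\alpha L+\beta V,
\]
where $Z_\theta\ge1$ normalizes $\mu_\theta$. Let $\mathcal M$ be the set of the $w^{O(1)}$ pairs $\theta$ whose coordinates are at most $4w$ and have the form $2^{-2w}(1+w^{-2})^i$ for an integer $i\ge0$.

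\begin{lemma}\label{lem:model}
Some $\theta\in\mathcal M$ has $\beta\le8wn/U$ and $F(\theta)\le\OPT(S)+O(\gap(S)/w^2+w^9)$.
\end{lemma}

\begin{proof}
It suffices to find such a $\theta$ in $[0,2w]^2$ with $\beta\le4wn/U$. Indeed, rounding both coordinates up to the grid decreases $Z_\theta$, so it increases $F$ by at most $F/w^2+1$. If $L<w^8$, take $\theta=(2w,0)$. Then $Z_\theta\le1+2^{-w}$ and $F(\theta)=O(w^9)$.

Now let $V\ge L\ge w^8$. The function $F$ tends to infinity with $\theta$, so it has a minimizer $\theta$ in $[0,\infty)^2$. For $d\sim\mu_\theta$, the partial derivatives give
\[
m\,\E\lambda(d)\le L,\qquad m\,\E(d-1)\le V,
\]
with equality in the first if $\alpha>0$ and in the second if $\beta>0$. Therefore $F(\theta)=mH$, where $H\le w$ is the entropy of $\mu_\theta$. Also $F(\theta)\le F(2,0)\le m+2L\le2\gap(S)$.

If $\alpha>2w$, then $L=m\,\E\lambda(d)\le U\cdot2^w\cdot w2^{-2w}<w$. If $\beta>2w$, then $V=m\,\E(d-1)\le U\cdot2^w\cdot2^{-2w}<1$. Both are impossible, so $\alpha,\beta\le2w$. This gives $\beta\le4wn/U$ when $n\ge U/2$. When $n<U/2$, the same bound follows from $\beta V\le F(\theta)\le mw$.

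It remains to exhibit many sets. Draw $m'=\lfloor(1-w^{-2})m\rfloor$ independent gaps from $\mu_\theta$, append $m-m'$ gaps equal to $1$, and start at key $0$. The following sums run over the random gaps.
\begin{itemize}
\item By Markov's inequality, $\sum(d-1)\le V$ with probability at least $w^{-2}$.
\item The sum $\sum\lambda(d)$ has mean at most $(1-w^{-2})L$ and variance at most $wL$. It exceeds $L$ with probability at most $w^5/L\le w^{-3}$.
\item Since $\Pr[\log(1/\mu_\theta(d))>w+y]\le2^{-y}$, the sum $\sum\log(1/\mu_\theta(d))$ has variance $O(mw^2)$. It falls below $m'H-w^3\sqrt m$ with probability $O(w^{-4})$.
\end{itemize}
So with probability at least $1/(2w^2)$, the outcome is a set counted by $\OPT(S)$ whose own probability is at most $2^{-m'H+w^3\sqrt m}$. Hence $\OPT(S)\ge m'H-w^3\sqrt m-O(u)$. Finally, $m'H\ge F(\theta)-2\gap(S)/w^2-w$ and $w^3\sqrt m\le m/w^2+w^8$.
\end{proof}

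\subsection{Slots and Partitions}\label{sec:slots}

A \defn{slot} holds a bit string of arbitrary length. The following standard tool is proved in Appendix~\ref{app:slots}.

\begin{lemma}\label{lem:slots}
An array of slots can be maintained so that a string of at most $x$ bits can be read or overwritten in $O(1+x/w)$ amortized time, and an empty last slot can be added or removed in $O(1)$ amortized time. In a string of at most $w^3$ bits, any $w$ consecutive bits can be read or changed in $O(1)$ time. The space is $1+O(w^{-2})$ times the total length of the strings, plus $O(u)$ bits per slot, plus $O(U^\delta)$.
\end{lemma}

We will maintain three partitions of lists into consecutive parts, all by the same rule. Suppose that items have size at most $1$, and that an \emph{edit} changes the size of one part by at most $1$. For integers $1\le J\le K$, the \defn{$(K,J)$-rule} is as follows. When a part has received $J$ edits, merge it with a neighbor (if there is one), and cut the result greedily into at most six new parts of size between $2K$ and $5K$. A sole part of size below $2K$ is simply created anew. Under this rule, every part has size at most $6K$, and has size at least $K$ unless it is the only part.

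\section{A Difference-Encoded Trie for Small Sets}\label{sec:trie}

Let $k=\min\{\lceil1/\eps\rceil,\lfloor\gamma w/u\rfloor\}$. The next lemma plays the role of \cite[Lemma 6.1]{BHKLZ}. We give a version whose space bound is deterministic.

\begin{lemma}\label{lem:trie}
Consider a set $\{z_1<z_2<\cdots\}\subseteq\{0,\dots,U\}$ that starts empty and undergoes at most $6k$ insertions and deletions, together with any number of \emph{replacements}, which change a key without changing its rank. The set can be kept in $O(k)$ slots of total length $\sum_{i\ge2}\log(z_i-z_{i-1})+O(w)$, with updates and predecessor/successor queries in $O(t)$ amortized time. Each key may carry an $O(u)$-bit label.
\end{lemma}

\begin{proof}
Take the binary trie of the keys, written with $w$ bits. The \emph{height} of an edge is the position of the bit it carries. A \emph{strand} is a maximal downward path with no branching node in its interior. In each strand, the first edge and the maximal run of equal bits after it are \emph{implicit}. All other edges are \emph{explicit}.

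\paragraph{Counting explicit edges.} The trie is the disjoint union of the path to $z_1$ and, for $i\ge2$, the path $\pi_i$ from the lowest common ancestor of $z_{i-1}$ and $z_i$ down to $z_i$. Each $\pi_i$ consists of whole strands. If its first edge has height $h$, then $z_i\bmod2^h<z_i-z_{i-1}$. So after the first edge, all edges of $\pi_i$ above height $\lambda(z_i-z_{i-1})$ carry $0$. The edges above that height form a prefix of each strand, and hence are implicit. Thus $\pi_i$ has at most $\lambda(z_i-z_{i-1})+1$ explicit edges.

\paragraph{The data structure.} Let $B=t+1$. Place the keys at the leaves of a B-tree, in which a node is split in half when it reaches $2B+1$ children and nodes are never merged. There are $O(k/B)$ splits in total, so the tree has $O(1+k/B)$ internal nodes and depth $O(1+\log k/\log B)=O(t)$.

The \emph{owner} of a trie edge is the lowest internal B-tree node whose subtree contains all keys below that edge. A node owns at most $2B+1$ edges of each height. Indeed, these edges correspond to disjoint intervals of keys. At the bottom level each interval contains a child, and at higher levels it crosses a boundary between children.

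Divide the heights into $O(B)$ \emph{layers} of at most $\lceil\gamma w/B\rceil$ consecutive heights. For every node and layer, a slot holds a \emph{record}: the bits on the explicit edges that the node owns in that layer, in a canonical order. There are $O(B+k)=O(k)$ records, each of $O(\gamma w)$ bits. One more slot holds the \emph{skeleton}. It consists of the branching heights of consecutive keys; the first bit, run bit and run length of each strand; the shape of the B-tree with its node numbers; and the labels. The skeleton has $O(ku)=O(\gamma w)$ bits and determines the layout of every record. The space bound follows.

\paragraph{Answering queries.} Along a root-to-leaf path of the trie, the layer only moves down, and the owner only moves down one path of the B-tree. So the path meets $O(t)$ records, and its key can be reconstructed with $O(t)$ table lookups.

To search for $x$, descend the trie, following the bits of $x$ at branching nodes and ignoring all other bits. This takes one lookup per layer, and reaches a key $z$ that has the longest common prefix with $x$. Reconstruct $z$. The highest bit where $x$ and $z$ differ, together with the skeleton, gives the rank of $x$. Then reconstruct the neighbors of $x$.

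\paragraph{Handling updates.} Inserting $x$ adds a strand on the path of $x$ and splits a strand on the path of $z$. Only edges on these two paths can appear, change owner, or switch between implicit and explicit. Hence $O(t)$ records change. The new skeleton is determined by the old one and $O(1)$ positions, bits and run lengths computed from $x$ and $z$. Each new record is one lookup, given both skeletons, the old record, and the bits of $x$ and $z$ in its layer.

Deletion is the reverse process. A replacement is an insertion and a deletion under the same parent, and causes no split. A split only moves edges from one node to its two halves and its parent. It costs $O(1)$ lookups per layer, or $O(B)$ time.
\end{proof}

\section{Blocks with Small Redundancy}\label{sec:block}

A \defn{credit function} assigns to each gap $d$ a value $\eta(d)\in\{-\infty,0,1,\dots,w\}$ that depends only on $\lambda(d)$. We say that $\theta$ \defn{affords} $\eta$ if
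\[
\sum_d\mu_\theta(d)\,2^{\eta(d)}\le1+\eps .
\]
The value $-\infty$ marks gaps that are known not to occur. Their probability can be given to the other gaps, whose codes then become shorter by $\eta(d)$ bits. We will use a fixed family of $w^{O(1)}$ credit functions, including the zero function, which every $\theta$ affords.

\begin{lemma}\label{lem:block}
Let $\sigma=(d_1,\dots,d_m)$ be a sequence of gaps with weight at most $6\kappa^4w$ and sum $D$, and let $\eta$ be a credit function that is finite on every $d_i$. We can store $\sigma$ in three slots and, given $D$, support the following operations:
\begin{itemize}
\item \textbf{Encode/Decode} the whole sequence in $O(\kappa^4)$ time.
\item \textbf{Search}: find the gap that covers a given offset, and the offsets of its ends, in $O(\kappa^3)$ time.
\item \textbf{Edit}: replace one or two consecutive gaps by at most two gaps, preserving the assumptions on $\sigma$, in $O(\kappa^3)$ time. At most $\kappa$ edits may follow an encoding.
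\end{itemize}
At all times, for every $\theta\in\mathcal M$ that affords $\eta$, the total length of the slots is at most
\begin{equation}\label{eq:block}
(1+w^{-2})\sum_i\log\frac1{\mu_\theta(d_i)}\ -\ \sum_i\eta(d_i)\ -\ \log D\ +\ 2\eps m+O(u).
\end{equation}
\end{lemma}

\subsection{The Intuition}

We cut $\sigma$ into pieces that fit the lookup tables, and describe each piece by a header and a rank among the pieces with that header. All headers together are short enough to be entropy coded with a single lookup. The remaining loss is the logarithm of the number of ways in which one sequence may be cut. Greedy cutting is unique, but an edit can shift all later cuts. Arbitrary cuts are stable, but can cost $\Theta(u)$ bits each. We therefore restart the greedy process at a few cut points, drawn from a set of only $u^{O(1)}$ candidates that is stable under edits.

\subsection{Proof of Lemma~\ref{lem:block}}

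\paragraph{Anchors.} The \emph{scale} of a gap $d$ is $c=\lfloor\log g(d)\rfloor\in\{1,\dots,u\}$. Its \emph{index} is its position among the gaps of $\sigma$ with the same scale. Let $q_c=\lceil w/(2^{c+1}u)\rceil$. A gap of scale $c$ is \emph{round} if $q_c$ divides its index, and is an \defn{anchor} if its index is within $2\kappa$ of a multiple of $q_c$.
\begin{enumerate}
\item[(A1)] Every stretch of weight at least $w$ contains a round gap. Some scale $c$ contributes weight at least $w/u$ to the stretch, and thus at least $q_c$ gaps with consecutive indices.
\item[(A2)] There are $u^{O(1)}$ anchors. Scale $c$ has at most $6\kappa^4w/2^c\le12\kappa^4uq_c$ gaps, and thus $O(\kappa^5u)$ anchors.
\item[(A3)] A round gap remains an anchor for $\kappa$ edits, unless it is removed. An edit changes an index by at most $2$.
\end{enumerate}

\paragraph{Segments and pieces.} We cut $\sigma$ into \emph{segments}. While the remaining weight exceeds $3\kappa^2w$, cut off the shortest prefix that has weight at least $\kappa^2w$ and ends in a round gap. By (A1), every segment has weight at most $3\kappa^2w$. For an edit, merge the segments that contain removed gaps with the segment after them (if any), make the change, and cut this stretch again in the same way. This creates at most $12$ segments. So there are always at most $20\kappa^2$ segments, and by (A3) each but the last ends in an anchor.

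Cut each segment greedily into \emph{pieces}: a piece ends as soon as its weight reaches $\gamma w$, or when the segment ends. The \emph{leader} of a piece is its first gap of maximum length. If that length is $\lambda$, the lowest $r=\max\{0,\lambda-3u\}$ bits of the leader are the \emph{raw bits} of the piece. Setting them to zero gives the \emph{shape} of the piece. All gaps but the last have total weight below $\gamma w$, and a last gap of weight at least $\gamma w$ is the leader. Hence a shape can be written in $O(\gamma w)$ bits.

\paragraph{Headers.} The \emph{header} of a piece records:
\begin{itemize}
\item the number of gaps of each scale, the total weight, and the length of the last gap;
\item the total credit $\sum\eta(d)$;
\item the number $r$, and the sum of the shape rounded down to a multiple $\underline D$ of $2^r$.
\end{itemize}
These data depend only on the shape. Divide the shapes that share them into classes whose sizes are distinct powers of two, and add the class size $2^e$ to the header. Then exactly $2^{e+r}$ pieces have a given header. Each is specified by an $e$-bit rank and its raw bits. Since $\underline D/2^r=w^{O(1)}$, a header has $O(u^2)$ bits. A piece with leader $d$ has
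\begin{equation}\label{eq:excess}
0\ \le\ (\text{sum of the piece})-\underline D\ \le\ 2(2^r-1)\ \le\ (d-1)/w^2 .
\end{equation}

\paragraph{Encoding the directory.} The \emph{directory} $\mathbf h$ is the list of all headers, with the segment ends marked. It has $u^{O(1)}$ bits. Call a directory \emph{valid} if it arises from a sequence of weight at most $6\kappa^4w$, cut after anchors into at most $20\kappa^2$ segments and then greedily into pieces. Let $\mathcal C(\mathbf h)$ be the set of sequences obtained by choosing any piece for each header.

The headers determine whether the pieces are greedy, and they determine the scale and index of the last gap of each segment. So if $\mathbf h$ is valid and $\sigma'\in\mathcal C(\mathbf h)$, then $\mathbf h$ is determined by $\sigma'$ and a set of at most $20\kappa^2$ anchors of $\sigma'$. By (A2) and \eqref{eq:params}, each sequence belongs to $\mathcal C(\mathbf h)$ for at most $u^{O(\kappa^2)}=w^{O(1)}$ valid directories $\mathbf h$.

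Let $\nu_\theta$ be the distribution on gaps proportional to $\mu_\theta2^\eta$. Extend it to sequences by taking products, and to sets of sequences by taking sums. Put $\omega(\mathbf h)=\max_{\theta\in\mathcal M}\nu_\theta(\mathcal C(\mathbf h))$. The sequences with any fixed number of gaps have total mass $1$, and that number is at most $3\kappa^4w$. Hence
\[
\sum_{\mathbf h\text{ valid}}\omega(\mathbf h)\ \le\ |\mathcal M|\cdot3\kappa^4w\cdot w^{O(1)}\ =\ w^{O(1)}.
\]
The first slot stores the position of $\mathbf h$ in the list of valid directories sorted by decreasing $\omega$. This takes $\log(1/\omega(\mathbf h))+O(u)$ bits, and is converted to and from $\mathbf h$ by a table. (To build the table, it is enough to know $\omega$ within a factor of two.)

\paragraph{Encoding the segments.} In each segment, single out the first piece with the largest $r$. The \emph{body} of the segment consists of the ranks of all its pieces and the raw bits of all but that one. In place of the missing bits we store the \emph{excess} of the segment, which is its sum minus the values $\underline D$ of its pieces. By \eqref{eq:excess}, this takes $r+O(\log u)$ bits. Finally, we omit the excess of the first segment that attains the overall maximum $r_{\max}$ of $r$. Note that $r_{\max}\ge\log D-O(u)$.

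The directory gives the lengths of all these fields. From the directory, the stored excesses and $D$, we obtain all segment sums in $O(\kappa^2)$ time. From its sum and its body, we decode a segment in $O(\kappa^2)$ time, recovering the missing raw bits by subtraction.

\paragraph{Time efficiency.} It remains to arrange the bodies so that they can be replaced. Cut each body into \emph{pages} of $\kappa w$ bits and a shorter remainder. There are $O(\kappa^3)$ pages. An edit destroys and creates $O(\kappa)$ of them, so during $\kappa$ edits their number changes by at most $C\kappa^2$ for a constant $C$.

If there are $p$ pages at the time of encoding, the second slot holds exactly $\max\{0,p-C\kappa^2\}$ pages until the next encoding. It is accessed in place, and a vacated position is filled with a page that is not yet in this slot. The third slot holds the other $O(\kappa^2)$ pages, the remainders, the excesses, the name of $\eta$, and a table giving the position of each page. That table has $O(\kappa^3\log u)=O(u)$ bits. The third slot has $O(\kappa^3)$ words and is rewritten by every edit. A search or an edit decodes and encodes $O(1)$ segments, so it takes $O(\kappa^3)$ time. (The indices needed to find round gaps come from the directory and a scan of these segments.) Encoding or decoding everything takes $O(\kappa^4)$ time.

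\paragraph{Space efficiency.} The ranks and raw bits of all pieces amount to exactly $\log|\mathcal C(\mathbf h)|$ bits. So for every $\theta\in\mathcal M$, the three slots have total length at most
\[
\log\frac1{\omega(\mathbf h)}+\log|\mathcal C(\mathbf h)|-\log D+O(u)\ \le\ \max_{\sigma'\in\mathcal C(\mathbf h)}\log\frac1{\nu_\theta(\sigma')}-\log D+O(u).
\]
Every $\sigma'\in\mathcal C(\mathbf h)$ agrees with $\sigma$ in the number of gaps, the total length and the total credit. By \eqref{eq:excess}, its sum exceeds $D$ by at most $w^{-2}\sum_i(d_i-1)$. Since $\beta(d-1)\le\log(1/\mu_\theta(d))$,
\[
\log\frac1{\nu_\theta(\sigma')}\ \le\ \log\frac1{\nu_\theta(\sigma)}+w^{-2}\sum_i\log\frac1{\mu_\theta(d_i)}.
\]
If $\theta$ affords $\eta$, then $\log(1/\nu_\theta(d_i))\le\log(1/\mu_\theta(d_i))-\eta(d_i)+2\eps$. This proves \eqref{eq:block}. \qed

\section{A Distributor That Pays for Itself}\label{sec:dist}

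Let $P$ be a set of \defn{pivots} containing $0$ and $U$, kept in a doubly linked list. Consecutive pivots $p<p'$ delimit a \defn{chunk} $[p,p')$. The \defn{list} of the chunk consists of $p$, the stored keys strictly between $p$ and $p'$, and $p'$. We assume that each list has at most $w^6$ entries. The task is to find the chunk of a stored key.

\subsection{Exit Levels and the Intuition}

For $0\le j\le w$, a \emph{node of level $j$} is an interval $[y2^{ju},(y+1)2^{ju})$ with $y$ an integer. A node is \emph{marked} if it contains a pivot. Let $\node(x)$ be the lowest marked node containing $x$, and call its level $v(x)$ the \defn{exit level} of $x$.

We keep the marked nodes in a chained hash table, so we can test whether $v(x)\le j$ in $O(1)$ expected time. A marked node stores its smallest and largest pivot. For each of its $2^u$ children, it also stores its last pivot before that child, or its first pivot if there is none. Thus $v(x)$ leads in $O(1)$ expected time to one of the two pivots around $x$, and hence to the chunk of $x$. All this takes $O(w^3)$ bits per pivot. A pivot is inserted or deleted in $O(w^2)$ expected amortized time by recomputing its ancestors from the bottom up.

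For $x\in[p,p']$, $\node(x)$ is the lowest node that contains $x$ and at least one of $p,p'$. It can be computed from $x,p,p'$ in $O(1)$ time. Moreover:
\begin{equation}\label{eq:runs}
\text{on $[p,p']$, the function $\node(\cdot)$ takes at most $2w+2$ values, each on an interval.}
\end{equation}

To see why an index for $v(x)$ can be free, suppose that gap lengths are modeled as geometric with mean $\bar g$. Between keys that share a node of level $v$, no gap has length $vu$ or more. The model wastes the probability that it gives to such gaps. For $\Delta\ll\bar g$, this is about $\bar g/\Delta$ times the probability of the $\Delta$ lengths just below $vu$. So each gap with one of these lengths can be coded in about $\log(\bar g/\Delta)$ fewer bits.

Now suppose that a query already knows $vu$ to within $\Delta$. Keys separated by much shorter gaps share a prefix that the query can compute, so they can share the next bits of $v$. Only the gaps with length within about $\Delta$ of $vu$ need a new copy of those bits, and these are the gaps that became cheaper. We will reveal $v$ a few bits at a time. A short binary search supplies the first bits, which leaves enough slack to cover all overheads.

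\subsection{The Construction}

Let $N$ satisfy $n+w^7\le N\le4(n+w^7)$, and define
\begin{gather*}
T=6+\min\Bigl\{\lceil\eps^{-1}\rceil,\ \Bigl\lceil\frac{\log(U/N)}u\Bigr\rceil+3\Bigr\},\qquad
b=\bigl\lceil\sqrt{\log\eps^{-1}}\,\bigr\rceil,\qquad s=\Bigl\lceil\frac{\log(\eps^{-1}+8)}b\Bigr\rceil,\\
E=b+20s+1,\qquad A=2^{E+3},\qquad R=2+A\,(E+1+\lceil\log\eps^{-1}\rceil).
\end{gather*}
Then $7\le T\le w$ and $T+1\le2^{sb}$. Also $s$ and $\log R$ are $O(b)$, and $b=O(t)$.

\paragraph{Windows.} A dyadic interval $W\subseteq\{0,\dots,T\}$ is \emph{narrow} if $|W|=1$ or
\begin{equation}\label{eq:narrow}
\min\{j,\ T-12-j\}\ge4R|W|\quad\text{for all }j\in W.
\end{equation}
The maximal narrow intervals, called \defn{windows}, partition $\{0,\dots,T\}$. The dyadic parent of a window $W$ is not narrow, so $W$ lies within distance $O(R|W|)$ of $0$ or $T$. Hence there are $O(R)$ windows of each size, and $O(R\log T)=2^{O(b)}$ in all.

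\paragraph{Steps.} Each exit level $v$ determines a sequence of \emph{steps}. A step has a \emph{floor} $a$ with $6\le a<v$, and an \emph{answer}.
\begin{itemize}
\item If $v>T$, there is one \emph{high} step. Its floor is $T$ and its answer is $v$.
\item If $v\le T$, let $W_0$ be the window containing $v$, and let $W_i$ be the dyadic interval of size $\max\{1,|W_0|2^{-ib}\}$ containing $v$. There is a \emph{low} step $i$ for each $i\ge0$ with $|W_i|\ge2$. Its floor is $a_i=\min W_i-1$. Its answer is the $b$-bit position of $W_{i+1}$ within $W_i$. There are at most $s$ low steps, and their floors are nondecreasing.
\end{itemize}

\paragraph{Hints.} Let $x$ be a stored key that is not a pivot, and let $x^-$ precede it in its list. For a step of $v(x)$ with floor $a$, the key $x$ \emph{issues a \textbf{hint}} if
\begin{equation}\label{eq:issue}
\node(x^-)\ne\node(x)\qquad\text{or}\qquad\lambda(x-x^-)\ge(a-6)u .
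\end{equation}
The hint consists of a \emph{name} and the answer of the step. The name is the kind and number of the step, together with $a$ and $\lfloor x/2^{au}\rfloor$. The level-$a$ node of $x$ is unmarked, so all its keys have the same exit level and the same chunk. Hence hints with equal names have equal answers, and a name occurs at most $w^6$ times.

\begin{lemma}\label{lem:table}
Let $Q\ge w$ be a power of two that is at least a constant times the number of hints. The multiset of hints can be stored in slots using $b+3$ bits per low hint, $O(u)$ bits per high hint, and $2Q$ further bits, including the $O(u)$ bits per slot. In $O(1)$ expected amortized time, we can insert a hint, delete a hint, or list \emph{candidates} for a name. If a hint with that name exists, its answer is among the candidates.
\end{lemma}

\begin{proof}
Map names to $Q$ cells by a pairwise independent hash function. A cell lists the distinct answers of the hints mapped to it, without their names. Each entry consists of a continuation bit, a bit for the kind, the answer, and the gamma code of its multiplicity. One more bit ends the cell. An entry of multiplicity $y$ takes at most $y$ times the claimed number of bits. The candidates for a name are the answers in its cell.

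Each slot holds $\lceil\sqrt w\rceil$ consecutive cells, so the slots add less than one bit per cell. For any fixed name, in expectation its cell receives $O(1)$ distinct names and its slot receives $O(\sqrt w)$. Each distinct name contributes $O(u)$ bits. So the slot has expected length $O(w)$, and it can be parsed with table lookups and rewritten in $O(1)$ expected time.
\end{proof}

\begin{lemma}\label{lem:search}
In $O(b)$ expected time, we can either find the chunk of $x$ or conclude correctly that $x$ is not stored.
\end{lemma}

\begin{proof}
Test whether $v(x)\le T$, and if so find the window of $v(x)$ by binary search. This takes $O(b)$ tests. Then carry out the steps of $v(x)$ in order. Before each step we know its floor $a$. Collect the candidates for the two names of this step that end in $\lfloor x/2^{au}\rfloor$ and $\lfloor x/2^{au}\rfloor-1$. Each candidate asserts that $v(x)$ lies in some interval, which we check with two tests. Only the correct answer can pass. If none does, report that $x$ is not stored. After the last step we know $v(x)$.

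If $x$ is a pivot, there are no steps. If $x$ is any other stored key, walk left from $x$ in its list until reaching a key $x^*$ that satisfies \eqref{eq:issue}. This happens at the latest just after the pivot. Then $\node(x^*)=\node(x)$, so $x^*$ issues a hint with the correct answer. We passed fewer than $w^6\le2^{6u}$ gaps, each smaller than $2^{(a-6)u}$. Thus $0\le x-x^*<2^{au}$, and the name of this hint is one of the two that we tried.
\end{proof}

\subsection{Charging the Hints to the Gaps}

For $1\le v\le T$, define the credit function
\[
\eta_v(d)=\begin{cases}(b+20)\cdot\bigl|\{\text{low steps $i$ of $v$}:\lambda(d)\ge(a_i-6)u\}\bigr|&\text{if }\lambda(d)<vu,\\ -\infty&\text{otherwise.}\end{cases}
\]
It grants $b+20$ bits for each hint that the gap causes through the second condition in \eqref{eq:issue}. Over all $v$ and $T$, there are at most $w^2$ such functions.

\begin{lemma}\label{lem:kraft}
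Every $\theta=(\alpha,\beta)$ with $\beta\le8wN/U$ affords every $\eta_v$.
\end{lemma}

\begin{proof}
If $|W_0|=1$, there are no steps and $\eta_v\le0$. So assume $|W_0|\ge2$, and let $\Delta=4|W_0|u$. By \eqref{eq:narrow},
\begin{equation}\label{eq:margins}
R\Delta\le vu\qquad\text{and}\qquad vu+R\Delta\le(T-12)u .
\end{equation}

Let $q(h)$ be the probability under $\mu_\theta$ that a gap has length $h$. By the choice of $T$, we have $2^{(T-12)u}\le U/(Nw^2)$. So every $d<2^{(T-12)u}$ is a gap and satisfies $\beta d\le1$. There are $2^h$ gaps of length $h$. With $\xi=2^{1-\alpha}$, this gives
\begin{equation}\label{eq:geom}
\frac{\xi^h}{2Z_\theta}\le q(h)\le\frac{\xi^h}{Z_\theta}\qquad\text{for }0\le h<(T-12)u .
\end{equation}

Write $\sum_d\mu_\theta(d)2^{\eta_v(d)}=1-\mathrm{Tail}+\mathrm{Extra}$, where
\[
\mathrm{Tail}=\sum_{h\ge vu}q(h),\qquad \mathrm{Extra}=\sum_{\lambda(d)<vu}\mu_\theta(d)\bigl(2^{\eta_v(d)}-1\bigr).
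\]
We show that $\mathrm{Extra}\le\max\{\mathrm{Tail},\eps\}$.

The floors are nondecreasing, so a gap with credit $(b+20)(i+1)$ has its length in $[(a_i-6)u,vu)$. This interval contains at most $(|W_i|+6)u\le4|W_i|u=\Delta2^{-ib}$ lengths. Let $q^*$ be the maximum of $q$ on $[vu-\Delta,vu)$. Then
\begin{equation}\label{eq:extra}
\mathrm{Extra}\ \le\ \sum_{i=0}^{s-1}2^{(b+20)(i+1)}\cdot\Delta2^{-ib}\cdot q^*\ \le\ 2^E\Delta q^* .
\end{equation}
Put $y=\xi^\Delta$ and distinguish two cases.

\emph{Case 1: $y^A\ge1/2$.} Then $y\ge1/2$, so \eqref{eq:geom} gives $q^*\le2\xi^{vu}/Z_\theta$. Since $A\le R$, \eqref{eq:margins} lets us apply \eqref{eq:geom} to all $h\in[vu,vu+A\Delta)$. For these $h$, it gives $q(h)\ge\xi^{vu}/(4Z_\theta)\ge q^*/8$. Hence $\mathrm{Tail}\ge A\Delta q^*/8=2^E\Delta q^*\ge\mathrm{Extra}$.

\emph{Case 2: $y^A<1/2$.} Then $\xi<1$, so \eqref{eq:margins} and \eqref{eq:geom} give $q^*\le y^{R-1}/Z_\theta$. Also $1\ge\sum_{h<\Delta}q(h)\ge\Delta y/(2Z_\theta)$. By \eqref{eq:extra} and the choice of $R$,
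\[
\mathrm{Extra}\ \le\ 2^{E+1}y^{R-2}\ \le\ 2^{E+1-(R-2)/A}\ \le\ \eps.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{The Data Structure}

\paragraph{The buffer and the chunks.} As in \cite{BHKLZ}, a new key first enters a \emph{buffer}, which is a chained hash table. The other keys of $S$ are the \emph{stored} keys. We partition them into chunks by the $(w^5,w^5)$-rule, with each key of size $1$. When chunks are merged and cut, the two outer pivots stay, and the smallest key of each new chunk but the first becomes a pivot. A flag records whether a pivot is currently a stored key. Each list has at most $6w^5+2\le w^6$ entries, and $|P|\le n/w^5+2$.

\paragraph{Blocks.} We partition the gaps of each list into \defn{blocks} by the $(\kappa^4,\kappa)$-rule, where a gap $d$ has size $g(d)/w$. Let $\nb$ be the total number of blocks. A block is \defn{regular} if $\node(\cdot)$ is the same for all its list entries, including both endpoints. A regular block contains no pivot. By \eqref{eq:runs}, a chunk has $O(w)$ irregular blocks.

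Each block is stored by Lemma~\ref{lem:block}. A regular block with exit level $v\le T$ uses the credit function $\eta_v$. Every other block uses the zero function.

\paragraph{Groups.} The endpoints of blocks are called \emph{separators}. We partition the separators of each chunk into \defn{groups} by the $(k,k)$-rule, where replacements do not count as edits. Each group is stored by Lemma~\ref{lem:trie}. The smallest separators of the groups of a chunk are kept in a dynamic fusion tree. For $w^{O(1)}$ keys, this supports updates and predecessor/successor queries in $O(1)$ time and linear space \cite{PT}.

Every group owns a range of $\Theta(k)$ consecutive slots, of the same size for all groups. The range holds the trie of the group and the blocks that start at its separators. The label of a separator says where in the range its block is. When a group is destroyed, the group with the last range moves into its place. The sum $D$ of a block is the difference of two consecutive separators. So we can find and search the block containing any point of a given chunk in $O(t+\kappa^3)=O(t)$ time.

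\paragraph{The distributor.} We keep the structures of Section~\ref{sec:dist}, with the hints in a second array of slots. Let $M$ be the number of hints and $\Phi=M+t\,\nb+w^7$. After each change to the stored keys, we check whether $\Phi\le Q\le8\Phi$. If not, we discard the hint table and rebuild it with $2\Phi\le Q<4\Phi$. If $N$ leaves its allowed range, we discard the hint table, set $N=2(n+w^7)$, re-encode the blocks one at a time for the new $T$, and rebuild the table.

\paragraph{Performing operations.} A query checks the buffer, applies Lemma~\ref{lem:search}, and searches the chunk found. An update begins with a query. A deletion then removes the key from the buffer or from its chunk. An insertion adds the key to the buffer. When the buffer has at least $U^\gamma+n/w^3$ keys, we radix sort them in $O(1/\gamma)$ passes, and merge them with the list of pivots while inserting them into their chunks. Finding the chunks in this way costs $O(1)$ per buffered key.

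Inside a chunk, an update at a pivot changes its flag. Any other insertion splits one gap of a block, and deleting a key that is not a separator merges two. Deleting a separator $z$, with neighbors $z^-$ and $z^+$ in the list, edits two blocks. The last gap of the left block becomes $z^+-z^-$, the right block loses its first gap, and $z$ is replaced by $z^+$ in its group. Each of these edits changes the weight of a block by at most $w$, as the partition rule requires. In particular, no block becomes empty. If an edit changes whether a block is regular, we re-encode that block.

Only the updated key and its successor can gain or lose hints, so $O(s)$ hints change. When chunks are merged and cut, we delete all their hints, update the pivots, and build their blocks, groups and hints afresh. Exit levels in other chunks are unaffected.

The hash functions influence only the running time. The chunks, blocks, groups and hints, and the times of all rebuilds, are determined by the sequence of operations.

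\subsection{Performance Analysis}

\paragraph{Time efficiency.} Apart from restructuring, an operation takes $O(b+s+t+\kappa^3)=O(t)$ expected amortized time. We bound the restructuring costs using \eqref{eq:params}.
\begin{itemize}
\item \emph{Chunks.} Merging and cutting chunks takes $O(w^5t)$ time, and is charged to $w^5$ updates.
\item \emph{Groups and blocks.} Merging and cutting groups takes $O(k(t+\kappa^4))$ time, including moving their blocks. This is $O(t+\kappa^4)$ per inserted or deleted separator. Merging and cutting blocks inserts and deletes $O(1)$ separators, so it costs $O(t+\kappa^4)$. It is charged to $\kappa$ edits, at $O(t)$ each.
\item \emph{Changes of regularity.} A block that is the only one in its chunk is never regular. Any other block is created with at least $2\kappa^4$ gaps and receives at most $\kappa$ edits, so one of its entries stays in it throughout its life. Its endpoints only move to the right. By \eqref{eq:runs}, the times at which it is regular therefore form an interval. So it is re-encoded for this reason at most twice, which we charge to its creation.
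\item \emph{Rebuilding the hint table.} We decode each block in $O(t+\kappa^4)$ time. In a regular block, a scan lists the gaps that cause hints, at $O(1)$ time per hint. Irregular blocks are processed key by key in $O(w^3)$ time per chunk. This is dominated by the number of blocks in the chunk, or by $w^7$ if there is only one chunk. A rebuild thus takes $O(\Phi(1+\kappa^4/t))$ expected time. An update changes $\Phi$ by an amortized $O(s+t/\kappa)$, and a rebuild follows a change of $\Omega(\Phi)$. The amortized cost is $O(s+t+s\kappa^4/t+\kappa^3)=O(t)$.
\item \emph{Changing $N$.} Since $M\le sn$ and $\nb=O(1+n/\kappa^4)$, this takes $O(Nt)$ time. It is charged to $\Omega(N)$ updates.
\end{itemize}

\paragraph{Space efficiency.} We may assume that $S$ is nonempty. Let $\theta=(\alpha,\beta)$ be given by Lemma~\ref{lem:model} for the current set $S$. It is used only in the analysis. Since $n\le N$, Lemma~\ref{lem:kraft} shows that $\theta$ affords the credit function of every block. We first collect the lower-order costs.
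\begin{enumerate}
\item The lookup tables, the buffer and the working space are negligible.
\item A chunk spends $O(w^3)$ bits on marked nodes. Each of its $O(w)$ irregular blocks takes $O(\kappa^4w)$ bits, by \eqref{eq:block} applied to the point of $\mathcal M$ nearest to $(2,0)$. Such a block contributes $O(w)$ bits to the tries and causes $O(\kappa^4wu)$ bits of hints. In all, this is $O(w^3)$ bits per chunk, which is negligible.
\item The tries take $\log D$ bits for each block of sum $D$. We account for these bits of the regular blocks below. The rest of the space for groups, including slots and fusion trees, is $O(w+ku)$ per group, and so $O(w/k+u)$ per block, plus $O(w)$ per chunk. Adding the $O(u)$ in \eqref{eq:block} gives $O(\eps\kappa^4w)$ per block. Removing keys does not increase the gap entropy, so $\nb\le\gap(S)/(\kappa^4w)+O(|P|)$. These costs therefore total $O(\eps\cdot\gap(S))$ plus a negligible amount.
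\item In a regular block, a high hint needs a gap of length at least $(T-6)u$. Depending on which term defines $T$, there are at most $\eps\cdot\gap(S)/u$ or at most $N/w^3$ such gaps. At $O(u)$ bits each, they cost $O(\eps\cdot\gap(S))$ or a negligible amount.
\item The hint table uses $2Q\le16M+16t\,\nb+16w^7$ further bits. We charge $16$ bits to each hint. The rest is $O(u)$ per block plus a negligible amount, as in item 3.
\end{enumerate}

A low hint now costs at most $b+20$ bits. Attribute each hint to the gap that ends at the key issuing it. In a regular block, only the second condition of \eqref{eq:issue} can hold. So the low hints of a regular block with gaps $d_1,\dots,d_m$ cost at most $\sum_i\eta(d_i)$ bits, and its share of the tries is $\log D$ bits. These are exactly the two terms subtracted in \eqref{eq:block}. Beyond the items above, the block, its hints and its share of the tries together cost at most
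\[
(1+w^{-2})\sum_i\log\frac1{\mu_\theta(d_i)}+2\eps m .
\]

The gaps of regular blocks are distinct gaps between consecutive stored keys. The stored keys are obtained from $S$ by removing the $j=O(U^\gamma+n/w^3)$ buffered keys. Each removal increases $\sum\lambda(d)$ and $\sum(d-1)$ by at most $1$. As $\log Z_\theta\ge0$ and $\alpha,\beta\le4w$, summing over all regular blocks gives
\[
\sum\log\frac1{\mu_\theta(d)}\ \le\ (n-1)\log Z_\theta+\alpha(L+j)+\beta(V+j)\ \le\ F(\theta)+8wj .
\]
By Lemma~\ref{lem:model}, this is $\OPT(S)$ plus a negligible amount. The terms $2\eps m$ sum to $O(\eps\cdot\gap(S))$. Since $\OPT(S)=O(\gap(S)+w)$, the factors $1+O(w^{-2})$ here and in Lemma~\ref{lem:slots} add a negligible amount. The total is \eqref{eq:new}.

The bound also holds during rebuilds. The old hint table is discarded before the new one is built, and everything else is rewritten $O(1)$ chunks at a time. This completes the proof of Theorem~\ref{thm:main}. \qed

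\subsection{Supporting Predecessor/Successor Queries}

\begin{proof}[Proof of Corollary~\ref{cor:pred}]
For any $x\in[U]$, binary search over the levels finds $v(x)$, and hence the chunk of $x$, in $O(u)$ expected time. We use this to insert keys directly, so the buffer stays empty. The predecessor and successor of $x$ lie in its chunk or in an adjacent one, where we find them in $O(t)=O(u)$ time.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $n=\lfloor U^{1/3}\rfloor$, so that $U^\delta=n^{1-\Omega(1)}$.

(a) The following is established in \cite[Lemma 9.2 and the proof of Lemma 9.3]{BHKLZ}. For $U\ge n^3$ and $\Omega(u/w)\le\eps'<1/4$, there are a number $I=\Theta(nw/\log(1/\eps'))$ and a family of subsets of $[U]$, each with at most $n$ keys and gap entropy at most $(1+O(\eps'))I$, with this property. Any static dictionary that stores every set of the family in $(1+O(\eps'))I$ bits needs $\Omega(\log(1/\eps')/\log\log(1/\eps'))$ expected probes on some query.

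Take $\eps'=\max\{\eps,w^{-1/2}\}$, so that $\log(1/\eps')=\Theta(\log\eps^{-1})$. By \eqref{eq:optbounds}, sets of the family have $\OPT(S)\le\gap(S)+O(nu)$. Also $nu=O(\eps'I)$. So \eqref{eq:new} is at most $(1+O(\eps'))I$ on the family, and the lower bound applies.

(b) By \cite[Theorem 1.2]{LLYZ23}, when $U=n^{1+\Theta(1)}$, a dynamic dictionary for at most $n$ keys that uses $\log\binom Un+\rho$ bits, with $\rho<n$, needs $\Omega(\log(n/\rho))$ expected time per operation. Every set of at most $n$ keys has $\OPT(S)\le\log\binom Un$ and $\gap(S)\le nw$. So \eqref{eq:new} gives $\rho=O(n/w^c)$, and the time is $\Omega(\log w)=\Omega(\log\eps^{-1})$.
\end{proof}

\appendix

\section{Tools for Memory Management}\label{app:slots}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
We use the usual technique of packing together strings of equal length; see \cite{RR,JSS}. A \emph{pool} is an array of equal-size objects, each of which knows the $O(1)$ pointers to it. When an object is freed, the last object of the pool moves into its place.

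A string longer than $w^3$ bits is split into a doubly linked list of $w^3$-bit objects, kept in a pool, and a remainder that includes a pointer to the list. The pointers add a fraction $O(w^{-2})$ to its length. So we may assume that all strings have $O(w^3)$ bits.

Divide the slots into \emph{arenas} of $w^{10}$ consecutive slots. For each length, an arena keeps a packed list of its strings of that length, each tagged with its slot number within the arena. A slot records the length of its string and its position in the list. This takes $O(u)$ bits per slot. To remove a string, we move the last string of its list into the hole.

The lists are stored on pages of $w^7$ bits, taken from a pool. Each list has a table with room for $O(w^6)$ page pointers, which gives random access to it in $O(1)$ time. A list starts with one page, and releases a page only when two of its pages are empty. So page moves cost amortized $O(1)$ per word written or removed. Page tables and unfilled pages take $O(w^3\cdot w^7)$ bits per arena, which is $O(1)$ per slot. Arenas are likewise released only when two are unused.

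The whole dictionary now consists of a constant number of regions, each of which grows and shrinks at its end. One of them holds the chained hash tables, linked lists and fusion trees. For these we can afford a constant-factor loss, so we compact that region by copying whenever half of it is unused. Finally, we map the regions onto a prefix of the memory in frames of about $U^\gamma$ words, through trees of frame pointers with fan-out about $U^\gamma$ and depth $O(1/\gamma)$. The frames form a pool and are released by the same rule as pages. This adds a fraction $O(U^{-\gamma})$ to the space, plus $O(wU^\gamma)$ bits.
\end{proof}

\end{document}
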